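\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\id}{id}

\title[A short proof of Hardy--Sobolev inequalities]
{A short proof of the Hardy--Sobolev inequalities for canceling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P.\thinspace Bousquet and J.\thinspace Van Schaftingen have shown that an
elliptic operator \(A(D)\) of order \(k\) on \(\R^n\) satisfies
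\[
 \int_{\R^n} \frac{\abs{D^{k-\ell}u(x)}}{\abs{x}^\ell} \dif x
 \le C \int_{\R^n} \abs{A(D)u},
 \qquad 1 \le \ell \le \min(k,n-1),
\]
exactly when it is canceling. We give a short, self-contained proof that
uses no Green function, no compatibility operator and no duality lemma.
The inequality comes from one pointwise bound, which also yields their
weighted \(L^q\) and \(L^\infty\) estimates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let \(V\) and \(E\) be finite dimensional Euclidean spaces and let
\(k \ge 1\). Throughout this note,
\[
 A(D) = \sum_{\abs{\alpha}=k} A_\alpha \partial^\alpha
 \qquad\text{and}\qquad
 A(\xi) = \sum_{\abs{\alpha}=k} \xi^\alpha A_\alpha
\]
denote a differential operator on \(\R^n\) and its symbol, the
coefficients \(A_\alpha\) being linear maps from \(V\) to \(E\). The
operator is \emph{elliptic} when \(A(\xi)\) is injective for all
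\(\xi \in \R^n \setminus \{0\}\). By the work of D.\thinspace Ornstein
\cite{Ornstein}, ellipticity does not allow one to bound \(D^k u\) by
\(A(D)u\) in \(L^1\). Whether the derivatives of lower order can be
bounded depends on a condition found by J.\thinspace Van Schaftingen
\cite{VS2013}.

\begin{definition}
One says that \(A(D)\) is \emph{canceling} when \(0\) is the only vector
of \(E\) that lies in \(A(\xi)[V]\) for all
\(\xi \in \R^n \setminus \{0\}\).
\end{definition}

Our purpose is to simplify the proof of the following characterization of
the \emph{Hardy inequality}.

\begin{theorem}[Bousquet and Van Schaftingen \cite{BVS}]
\label{thmHardy}
Suppose that \(A(D)\) is elliptic and that \(\ell\) is an integer with
\(1 \le \ell \le \min(k,n-1)\). Then \(A(D)\) is canceling if and only if
there is a constant \(C\) such that
\[
 \int_{\R^n} \frac{\abs{D^{k-\ell}u(x)}}{\abs{x}^\ell} \dif x
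 \le C \int_{\R^n} \abs{A(D)u}
 \qquad \text{for all } u \in C^\infty_c(\R^n;V).
\]
\end{theorem}

The proof in \cite{BVS} develops arguments of V.\thinspace Maz'ya
\cite{Mazya} and of P.\thinspace Bousquet and P.\thinspace Mironescu
\cite{BM}. It has four steps. A Green function is obtained from the theory
of homogeneous distributions. A cocanceling differential operator \(L(D)\)
with \(L(D)A(D)=0\) is taken from \cite{VS2013}. A polynomial built from
the coefficients of \(L(D)\) leads to a duality estimate. Finally, the
singular kernel is split and estimated region by region. The lecture notes
\cite{VSCetraro,VSPaseky} and B.\thinspace Rai\c{t}\u{a}'s extension to
operators of constant rank \cite{RaitaRank} follow the same scheme. The
inequality can also be deduced from D.\thinspace Stolyarov's estimate in
Lorentz spaces \cite{StolyarovHLS,StolyarovAniso}, which is a stronger
result with a much longer proof.

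We work instead with Schwartz kernels, one scale at a time. The
cancellation condition says that an average of the orthogonal projections
onto the spaces \(A(\xi)[V]^\perp\) is invertible. This lets us make the
kernel vanish at any point \(z\) without changing its action on \(A(D)u\),
and a pointwise bound on \(D^{k-\ell}u\) results
(lemma~\ref{lemPointwise}). The Hardy inequality follows by integrating
this bound with \(z=0\). For the converse, an integration by parts
replaces the study of regularized Green functions made in \cite{BVS}. The
only harmonic analysis involved is the Fourier transform on the Schwartz
class.

The choice \(z=x\) in the same bound gives the \emph{uniform estimate}.

\begin{theorem}[Bousquet and Van Schaftingen \cite{BVS}]
\label{thmUniform}
Suppose that \(k \ge n\) and that \(A(D)\) is elliptic and canceling. Then
there is a constant \(C\) such that
\[
 \norm{D^{k-n}u}_{L^\infty} \le C \int_{\R^n} \abs{A(D)u}
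 \qquad \text{for all } u \in C^\infty_c(\R^n;V).
\]
\end{theorem}

Theorems~\ref{thmHardy} and~\ref{thmUniform} are proved in full in
sections~\ref{secHardy} and~\ref{secCancel}. The last two sections serve
only to recover also the \emph{Hardy--Sobolev inequalities}, including the
case \(\lambda=0\), for which \cite{BVS} refers to \cite{VS2013}.

\begin{theorem}[Bousquet and Van Schaftingen \cite{BVS,VS2013}]
\label{thmHardySobolev}
Suppose that \(n \ge 2\) and \(0 \le \lambda < 1\), and put
\(q = \frac{n-\lambda}{n-1}\). Then \(A(D)\) is elliptic and canceling if
and only if there is a constant \(C\) such that
\begin{equation}
\label{eqHardySobolev}
 \Bigl( \int_{\R^n} \frac{\abs{D^{k-1}u(x)}^q}{\abs{x}^\lambda} \dif x
 \Bigr)^{\frac{1}{q}}
 \le C \int_{\R^n} \abs{A(D)u}
 \qquad \text{for all } u \in C^\infty_c(\R^n;V).
\end{equation}
\end{theorem}

Several of our ingredients come from earlier work. The closest is
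Stolyarov's proof \cite{StolyarovWeak} of Rai\c{t}\u{a}'s sharp form
\cite{RaitaWeak} of theorem~\ref{thmUniform}. There the projections onto
\(A(\xi)[V]^\perp\) are already used, in place of \(L(D)\), to give a
homogeneous multiplier mean zero on the sphere, and \(L^\infty\) and
\(L^2\) estimates are deduced. To reach the Hardy inequality, we make such
a correction at each scale and around an arbitrary point. Subtracting from
a kernel its value at \(x\) times a function of \(y\) is the strategy of
\cite{BM,BVS}, and a counterpart of our function \(\Phi\) is implicit in
the proof of \cite[lemma 2.2]{BVS}. The decomposition into scales is
Calder\'on's reproducing formula, which is used in \cite{VSCetraro} to
construct the Green function. The test fields of section~\ref{secCancel}
are those of \cite{VS2013,BVS}, and the ones of section~\ref{secElliptic}
are a rescaled variant of those in \cite[proposition 4.1]{BVS}. The
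infimum over the point \(z\), and the idea of summing it over the scales
by telescoping, appear in Stolyarov's work on Maz'ya's
\(\Phi\)-inequalities \cite{StolyarovPhi}; section~\ref{secSobolev} gives
a continuous version of that dyadic argument.

\section{Proof of the Hardy inequality}
\label{secHardy}

We write \(\widehat{u}(\xi) = \int_{\R^n} e^{-i\xi\cdot x}u(x)\dif x\) and
extend linear maps to the complexified spaces. The constants \(C\) may
change from line to line and never depend on \(u\). For an elliptic
operator, the maps
\[
 A(\xi)^\dagger = \bigl(A(\xi)^*A(\xi)\bigr)^{-1}A(\xi)^*
 \qquad\text{and}\qquad
 P(\xi) = \id_E - A(\xi)A(\xi)^\dagger
\]
are smooth on \(\R^n\setminus\{0\}\) and homogeneous of degrees \(-k\) and
\(0\). The first is a left inverse of \(A(\xi)\), and the second is the
orthogonal projection with kernel \(A(\xi)[V]\). Thus, if \(f = A(D)u\),
\begin{equation}
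\label{eqSymbol}
 \widehat{u}(\xi) = i^{-k}A(\xi)^\dagger \widehat{f}(\xi)
 \qquad\text{and}\qquad
 P(\xi)\widehat{f}(\xi) = 0 .
\end{equation}
Given \(N>0\), we set \(w(x) = (1+\abs{x})^{-N}\). By the triangle
inequality,
\begin{equation}
\label{eqWeight}
 w(x)\,w(y) \le w(x \pm y).
\end{equation}

\begin{lemma}
\label{lemPointwise}
Suppose that \(A(D)\) is elliptic and canceling, that
\(1 \le \ell \le k\) and that \(N>0\). Then, for all
\(u \in C^\infty_c(\R^n;V)\) and \(x \in \R^n\),
\[
 \abs{D^{k-\ell}u(x)}
 \le C \int_0^\infty t^{\ell-n} a_t(x) \frac{\dif t}{t},
\]
where
\[
 a_t(x) = \inf_{z \in \R^n} \int_{\R^n}
 \min\Bigl(1,\frac{\abs{y-z}}{t}\Bigr)\, w\Bigl(\frac{x-y}{t}\Bigr)
 \abs{A(D)u(y)} \dif y .
\]
\end{lemma}

As an infimum of continuous functions, \((t,x) \mapsto a_t(x)\) is Borel
measurable.

\begin{proof}
Put \(f = A(D)u\) and fix a multi-index \(\alpha\) of length \(k-\ell\).
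Take a radial function \(\chi \ge 0\) in
\(C^\infty_c(\R^n\setminus\{0\})\), normalized so that
\(\int_0^\infty \chi(t\xi)\frac{\dif t}{t} = 1\) for \(\xi \ne 0\), and
let \(H\) be the Schwartz function with
\(\widehat{H}(\xi) = i^{-\ell}\chi(\xi)\,\xi^\alpha A(\xi)^\dagger\). By
\eqref{eqSymbol}, the Fourier transform of \(t^{\ell-n}H(\cdot/t)*f\) is
\(\chi(t\xi)\,\widehat{\partial^\alpha u}(\xi)\). Fourier inversion and
Fubini's theorem therefore give
\begin{equation}
\label{eqCalderon}
 \partial^\alpha u(x) = \int_0^\infty t^{\ell-n}
 \biggl( \int_{\R^n} H\Bigl(\frac{x-y}{t}\Bigr) f(y) \dif y \biggr)
 \frac{\dif t}{t}.
\end{equation}

The linear map \(M = \int_{\R^n}\chi(\xi)P(\xi)\dif\xi\) is invertible.
Indeed, if \(e \in E\) and \(Me=0\), then
\(\int_{\R^n}\chi(\xi)\abs{P(\xi)e}^2\dif\xi = e\cdot Me = 0\). By
homogeneity \(P(\xi)e=0\) for all \(\xi\ne0\), so \(e=0\) because \(A(D)\)
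is canceling. The Schwartz function
\[
 \Phi(y) = M^{-1}\int_{\R^n} e^{-i\xi\cdot y}\chi(\xi)P(\xi)\dif\xi
\]
satisfies \(\Phi(0)=\id_E\) and, by \eqref{eqSymbol}, for all \(t>0\) and
\(z\in\R^n\),
\[
 \int_{\R^n}\Phi\Bigl(\frac{y-z}{t}\Bigr)f(y)\dif y
 = M^{-1}\int_{\R^n} e^{i\xi\cdot z/t}\chi(\xi)P(\xi)
 \widehat{f}(\xi/t)\dif\xi = 0 .
\]
Hence, with \(K(x,y) = H(x-y)-H(x)\Phi(y)\),
\begin{equation}
\label{eqCorrection}
 \int_{\R^n} H\Bigl(\frac{x-y}{t}\Bigr)f(y)\dif y
 = \int_{\R^n} K\Bigl(\frac{x-z}{t},\frac{y-z}{t}\Bigr)f(y)\dif y .
\end{equation}

Since \(H\) and \(\Phi\) are Schwartz functions, \eqref{eqWeight} shows
that \(\abs{K(x,y)}\) and \(\abs{D_yK(x,y)}\) are at most \(Cw(x-y)\).
Moreover \(K(x,0)=0\), and \(w(x-sy)\le 2^N w(x-y)\) when \(\abs{y}\le1\)
and \(0\le s\le 1\). By the mean value inequality,
\[
 \abs{K(x,y)} \le C\min(1,\abs{y})\,w(x-y)
 \qquad\text{for all } x,y\in\R^n .
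\]
As \(z\) is arbitrary, the norm of \eqref{eqCorrection} is at most
\(Ca_t(x)\). Inserting this into \eqref{eqCalderon} proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmUniform}]
Use lemma~\ref{lemPointwise} with \(\ell=n\), \(N=1\) and \(z=x\). After
exchanging the integrals and substituting \(s=\abs{x-y}/t\), we find
\[
 \abs{D^{k-n}u(x)} \le C \int_0^\infty \frac{\min(1,s)}{1+s}
 \frac{\dif s}{s} \int_{\R^n}\abs{A(D)u},
\]
and the integral in \(s\) is finite.
\end{proof}

The inequality of theorem~\ref{thmHardy} is the case \(q=1\) of the next
statement, which is \cite[proposition 2.3]{BVS}.

\begin{proposition}
\label{propSufficient}
Suppose that \(A(D)\) is elliptic and canceling, that
\(1\le\ell\le\min(k,n-1)\) and that \(1\le q<\frac{n}{n-\ell}\). Then, for
all \(u\in C^\infty_c(\R^n;V)\),
\begin{equation}
\label{eqWeighted}
 \Bigl(\int_{\R^n}
 \frac{\abs{D^{k-\ell}u(x)}^q}{\abs{x}^{n-(n-\ell)q}}\dif x
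 \Bigr)^{\frac1q} \le C\int_{\R^n}\abs{A(D)u}.
\end{equation}
\end{proposition}

\begin{proof}
Let \(\sigma = \frac{n}{q}-(n-\ell)\), so that \(0<\sigma\le n-1\) and
\(\sigma q<n\). The left-hand side of \eqref{eqWeighted} is
\(\norm{D^{k-\ell}u}_*\), where
\(\norm{v}_* = \norm{\,\abs{x}^{-\sigma}v\,}_{L^q}\). Take \(N=2n\). From
\(1+\abs{y}\le(1+\abs{x})(1+\abs{x-y})\) we get
\[
 (1+\abs{y})^\sigma\,\frac{w(x-y)}{\abs{x}^\sigma}
 \le \frac{(1+1/\abs{x})^\sigma}{(1+\abs{x-y})^{n+1}}
 \le
 \begin{cases}
  2^\sigma\abs{x}^{-\sigma} & \text{if } \abs{x}\le1,\\
  2^\sigma(1+\abs{x-y})^{-n-1} & \text{if } \abs{x}>1,
 \end{cases}
\]
and therefore \(\norm{w(\cdot-y)}_*\le C(1+\abs{y})^{-\sigma}\). The norm
\(\norm{\cdot}_*\) is invariant under \(v\mapsto t^{\ell-n}v(\cdot/t)\).
Lemma~\ref{lemPointwise} with \(z=0\), Minkowski's inequality and the
substitution \(s=\abs{y}/t\) now yield
\[
\begin{split}
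 \norm{D^{k-\ell}u}_*
 &\le C\int_{\R^n}\int_0^\infty \min\Bigl(1,\frac{\abs{y}}{t}\Bigr)
 \norm{w(\cdot-y/t)}_*\frac{\dif t}{t}\,\abs{A(D)u(y)}\dif y\\
 &\le C\int_0^\infty\frac{\min(1,s)}{(1+s)^\sigma}\frac{\dif s}{s}
 \int_{\R^n}\abs{A(D)u}.
\end{split}
\]
The integral in \(s\) is finite since \(\sigma>0\).
\end{proof}

\section{Necessity of cancellation}
\label{secCancel}

The following proposition, with \(q=1\), completes the proof of
theorem~\ref{thmHardy}.

\begin{proposition}
\label{propCancel}
Suppose that \(A(D)\) is elliptic, that \(1\le\ell\le\min(k,n-1)\) and
that \(1\le q\le\frac{n}{n-\ell}\). If \eqref{eqWeighted} holds for all
\(u\in C^\infty_c(\R^n;V)\), then \(A(D)\) is canceling.
\end{proposition}

\begin{proof}
Fix \(\eta\in C^\infty_c(B_1)\) equal to \(1\) on \(B_{1/2}\), and let
\(u \colon \R^n \to V\) be a Schwartz function. Applying
\eqref{eqWeighted} to \(\eta(\cdot/R)u\) and letting \(R\to\infty\) shows
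that \(u\) satisfies \eqref{eqWeighted} too. We integrate by parts
\(\ell\) times and use H\"older's inequality to obtain, for \(t>0\),
\[
 \Bigabs{\int_{\R^n}\eta\Bigl(\frac{x}{t}\Bigr)A(D)u(x)\dif x}^q
 \le \frac{C}{t^{n-(n-\ell)q}}
 \int_{B_t\setminus B_{t/2}}\abs{D^{k-\ell}u}^q .
\]
Integration in \(t\) and \eqref{eqWeighted} then give
\begin{equation}
\label{eqAverages}
 \int_0^\infty
 \Bigabs{\int_{\R^n}\eta\Bigl(\frac{x}{t}\Bigr)A(D)u(x)\dif x}^q
 \frac{\dif t}{t}
 \le C\Bigl(\int_{\R^n}\abs{A(D)u}\Bigr)^q .
\end{equation}

Now let \(e\) belong to \(A(\xi)[V]\) for all \(\xi\ne0\). Take a real
Schwartz function \(\psi\) with \(\widehat{\psi}=1\) near \(0\), and set
\(\rho_s(x)=s^n\psi(sx)-s^{-n}\psi(x/s)\) for \(s\ge1\). Because
\(\widehat{\rho_s}\) vanishes near \(0\), the formula
\(\widehat{u_s}(\xi)=i^{-k}\widehat{\rho_s}(\xi)A(\xi)^\dagger e\) defines
a Schwartz function \(u_s\). It takes its values in \(V\) since
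\(\widehat{u_s}(-\xi)=\overline{\widehat{u_s}(\xi)}\), and
\(A(D)u_s=\rho_se\) since \(P(\xi)e=0\). We have
\(\norm{\rho_s}_{L^1}\le2\norm{\psi}_{L^1}\) and, for each \(t>0\), by
dominated convergence,
\[
 \int_{\R^n}\eta\Bigl(\frac{x}{t}\Bigr)\rho_s(x)\dif x
 = \int_{\R^n}\Bigl(\eta\Bigl(\frac{x}{st}\Bigr)
 -\eta\Bigl(\frac{sx}{t}\Bigr)\Bigr)\psi(x)\dif x
 \longrightarrow 1 \qquad\text{as } s\to\infty .
\]
Fatou's lemma in \eqref{eqAverages} with \(u=u_s\) shows that
\(\int_0^\infty\abs{e}^q\frac{\dif t}{t}<\infty\). Hence \(e=0\).
\end{proof}

\section{Necessity of ellipticity}
\label{secElliptic}

We turn to theorem~\ref{thmHardySobolev}, in which ellipticity is part of
the conclusion.

\begin{proposition}
\label{propElliptic}
Suppose that \(q>1\) and \(\lambda\ge0\). If \eqref{eqHardySobolev} holds
for all \(u\in C^\infty_c(\R^n;V)\), then \(A(D)\) is elliptic.
\end{proposition}

\begin{proof}
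Otherwise, after a rotation, there is \(v\in V\setminus\{0\}\) with
\(A(\xi)v=0\) for \(\xi=(1,0,\dotsc,0)\). In other words, the coefficient
of \(\partial_1^k\) annihilates \(v\). Pick
\(\varphi\in C^\infty_c(B_1)\setminus\{0\}\) and set
\(u_s(x)=\varphi(sx_1,x_2,\dotsc,x_n)v\) for \(s\ge1\). Each term of
\(A(D)u_s\) contains at most \(k-1\) derivatives in \(x_1\), and
\(\abs{x}^{-\lambda}\ge1\) on the support of \(u_s\). So
\eqref{eqHardySobolev} implies
\[
 s^{k-1-\frac1q}\,\abs{v}\,\norm{\partial_1^{k-1}\varphi}_{L^q}
 = \norm{\partial_1^{k-1}u_s}_{L^q}
 \le C\norm{A(D)u_s}_{L^1} \le Cs^{k-2}.
\]
Since \(q>1\) and \(\partial_1^{k-1}\varphi\not\equiv0\), this fails for
large \(s\).
\end{proof}

\section{Proof of the limiting Sobolev inequality}
\label{secSobolev}

The exponent \(q=\frac{n}{n-\ell}\) is excluded from
proposition~\ref{propSufficient}. The corresponding inequality is due to
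Van Schaftingen \cite{VS2013}. It also follows from
lemma~\ref{lemPointwise}, if we average over \(z\) instead of fixing it.

\begin{proposition}
\label{propSobolev}
Suppose that \(A(D)\) is elliptic and canceling and that
\(1\le\ell\le\min(k,n-1)\). Then, for all \(u\in C^\infty_c(\R^n;V)\),
\[
 \norm{D^{k-\ell}u}_{L^{n/(n-\ell)}}\le C\int_{\R^n}\abs{A(D)u}.
\]
\end{proposition}

\begin{proof}
We may assume that \(\dif\mu=\abs{A(D)u(y)}\dif y\) is a probability
measure. Let \(p=1+\frac1n\) and \(N=n(n+1)\), so that \(p<2\),
\(p<\frac{n}{n-\ell}\) and \(w^{p-1}\) is integrable. With \(a_t\) as in
lemma~\ref{lemPointwise}, put
\[
 w_t=w(\cdot/t),\qquad m_t=w_t*\mu,\qquad
 S(x)=\int_0^\infty t^{-n}a_t(x)^p\frac{\dif t}{t}.
\]
Note that \(a_t\le m_t\), that \(0<m_t\le1\) and that
\begin{equation}
\label{eqDerivative}
 t\,\partial_tm_t(z)
 = N\int_{\R^n}\frac{\abs{y-z}}{t+\abs{y-z}}\,w_t(y-z)\dif\mu(y).
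\end{equation}

We first show that \(\int_{\R^n}S\le C\). Averaging over \(z\) in the
definition of \(a_t\) gives
\[
 a_t(x)\,m_t(x)\le\int_{\R^n}\int_{\R^n}
 \min\Bigl(1,\frac{\abs{y-z}}{t}\Bigr)w_t(x-y)\,w_t(x-z)
 \dif\mu(y)\dif\mu(z).
\]
By symmetry we may restrict the integral to \(\abs{x-z}\le\abs{x-y}\), at
the cost of a factor \(2\). On that set \(\abs{y-z}\le2\abs{x-y}\), so
\(w_t(x-y)\le2^Nw_t(y-z)\). In view of \eqref{eqDerivative},
\[
 a_t(x)\,m_t(x)\le C\int_{\R^n}w_t(x-z)\,t\,\partial_tm_t(z)\dif\mu(z).
\]
Multiply both sides by \(m_t(x)^{p-2}\). Since \(a_t^p\le a_tm_t^{p-1}\),
since \(p<2\) and since \(m_t(x)\ge w_t(x-z)\,m_t(z)\) by
\eqref{eqWeight}, we obtain
\[
 a_t(x)^p\le C\int_{\R^n}w_t(x-z)^{p-1}\,m_t(z)^{p-2}\,
 t\,\partial_tm_t(z)\dif\mu(z).
\]
Integrating first in \(x\) and then in \(t\), we conclude that
\[
 \int_{\R^n}S\le C\int_{\R^n}\int_0^\infty
 m_t(z)^{p-2}\,\partial_tm_t(z)\dif t\dif\mu(z)\le\frac{C}{p-1}.
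\]

We finish with L.\thinspace I.\thinspace Hedberg's splitting argument
\cite{Hedberg}. In the integral of lemma~\ref{lemPointwise}, use
\(a_t\le1\) for \(t>R\), and use H\"older's inequality for \(t\le R\),
noting that \(\ell-n+\frac{n}{p}>0\). For every \(R>0\), this gives
\[
 \abs{D^{k-\ell}u(x)}
 \le C\bigl(R^{\ell-n+\frac{n}{p}}S(x)^{\frac1p}+R^{\ell-n}\bigr).
\]
Taking \(R=S(x)^{-1/n}\), or \(R\to\infty\) when \(S(x)=0\), we get
\(\abs{D^{k-\ell}u}^{n/(n-\ell)}\le CS\) almost everywhere, and the
proposition follows by integration.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmHardySobolev}]
Here \(1<q\le\frac{n}{n-1}\), and \eqref{eqHardySobolev} is
\eqref{eqWeighted} with \(\ell=1\). For an elliptic and canceling
operator, it holds by proposition~\ref{propSufficient} if \(\lambda>0\)
and by proposition~\ref{propSobolev} if \(\lambda=0\). Conversely, it
implies ellipticity by proposition~\ref{propElliptic}, and then
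cancellation by proposition~\ref{propCancel}.
\end{proof}

\end{document}
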